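\documentclass[10pt,onecolumn]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On witnessing nonclassical gravity\\ in the weak-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall and Reginatto showed that a classical mediator can entangle two quantum systems in the formalism of ensembles on configuration space, and asked whether classical gravity does so in the weak-field limit. We answer this question for linearised gravity in the Newtonian regime. With a classical three-metric, two trapped masses can undergo exactly the spin gate predicted by quantum theory, reaching maximal entanglement with unit visibility and no postselection. The Hamiltonian constraint then holds only on average, which we show is unavoidable. If the mean curvature is instead taken as the classical configuration, the constraint holds exactly, and the hybrid equations are equivalent to the Schr\"odinger equation with Newtonian interactions for all states. We also show that every finite-dimensional linear mediator that transmits a force can generate maximal entanglement.
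\end{abstract}

\section{Introduction}

Experiments are being developed to detect entanglement between two masses that interact only through gravity~\cite{bose,marl}. They are tests of nonclassical gravity provided that a classical system $C$, coupled separately to quantum systems $Q$ and $Q'$, is unable to entangle them. Hall and Reginatto showed that this premise is model dependent. It holds for Koopman and mean-field dynamics, but fails for ensembles on configuration space~\cite{hr}.

Their counterexamples are some way from the experiments. They are not gravitational, they omit kinetic energies, and they exhibit entanglement relative to the classical configuration. The weak-field limit of their gravitational model was posed as a problem in~\cite{hr} and again in~\cite{rh}, and to our knowledge has not been worked out since. The main point of this paper is that, in this limit, configuration-ensemble gravity can reproduce the {\it full} quantum prediction, in both phase and visibility.

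After reviewing earlier work in section~\ref{sec:overview}, we show in section~\ref{sec:linear} that any linear mediator that transmits a force can implement an exact, maximally entangling gate between two spins. In section~\ref{sec:grav} we give two gravitational counterexamples. The first uses the three-metric as the classical configuration, as in~\cite{hr}, and applies to small oscillations of trapped masses. The second uses the mean curvature, and applies to arbitrary states and motions. In section~\ref{sec:test} we derive a test, not involving entanglement, that can distinguish the first model from quantum theory. The scope of the results is discussed in section~\ref{sec:disc}.

Throughout, `classical' has the meaning it has in~\cite{hr}. The weak-field limit is taken in the action, as is usual, and `exact' refers to solutions of the resulting equations.

\section{Brief overview of classical mediators\\ that generate entanglement}
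\label{sec:overview}

First, within the {\it configuration ensemble} approach~\cite{hr2005,hrbook}, Reginatto and Hall found perturbative solutions in which two quantum fields become entangled in a classical black-hole spacetime~\cite{rh}. These give no prediction for laboratory masses. The interpretation of the original particle counterexample, which requires conditioning on the classical position, is debated in~\cite{mm,comment}.

Second, in the related {\it van Hove} approach, Ulbricht {\it et al.} showed that a classical oscillator can entangle two spins without conditioning~\cite{vanhove}. Their model is not gravitational, and the spin state is always mixed. They expect similar behaviour for configuration ensembles, which section~\ref{sec:linear} confirms and strengthens.

Third, {\it stochastic} models of classical gravity, such as the Di\'osi--Penrose model, can generate some entanglement~\cite{trillo,angeli}. The limits for linear, completely positive, Markovian models are now known. Braccini {\it et al.} showed that, without smearing of the mass density, there is no entanglement in the standard arrangement with the masses separated by a plane~\cite{braccini}. Layton and Panella obtained entanglement with interleaved plates, and showed that the unconditional rate is at most $\sqrt2-1$ times the quantum rate~\cite{layton}. The models below lie outside this class. They attain the quantum prediction unconditionally, for well-separated spheres.

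Fourth, Bohmian trajectories have been used to construct a semiclassical potential that entangles~\cite{doner}, and classical phase-space evolution of suitable initial states can mimic the quantum prediction~\cite{marchese}. A mechanism based on virtual matter exchange has also been proposed~\cite{aziz}, and disputed~\cite{movw,gundhi}.

Finally, it has been argued that Newtonian entanglement reflects a {\it constraint}, or a direct interaction, rather than any quantised degree of freedom of the field~\cite{ah,perche,dibiagio}. Our second gravitational counterexample builds on this idea. It realises it as an exact solution of hybrid equations in which the field obeys classical Hamilton--Jacobi dynamics.

\section{Counterexamples: linear classical mediators}
\label{sec:linear}

\subsection{Hybrid ensembles with two spins}

A configuration ensemble consists of a probability density $P$ and a conjugate function $S$. These evolve under an ensemble Hamiltonian $H[P,S]$ according to $\partial_tP=\delta H/\delta S$ and $\partial_tS=-\delta H/\delta P$. For a classical system, $H$ is the average of the phase space Hamiltonian, with momentum $\nabla S$. Quantum coordinates contribute an additional Fisher information term. Quantum observables are evaluated using the hybrid wave function $\psi=\sqrt P e^{iS/\hbar}$~\cite{hr2005,hrbook}.

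Let $Q$ and $Q'$ have positions $q_1,q_2$ and spins $z_1,z_2=\pm1$. We write $z=(z_1,z_2)$, and collect $q_1$, $q_2$ and the coordinates of $C$ into $y\in\mathbb R^n$, with conjugate momentum $p$. The system is called linear if its phase space Hamiltonian is $h=h_2+h_1$, where $h_2$ is a quadratic form and $h_1$ a linear form in $(y,p)$, both independent of time. A local Stern--Gerlach force $z_af_a(t)$ acts on $q_a$. Defining $F_z\cdot y:=\sum_az_af_aq_a$, we have
\beq \label{ham}
H=\sum_z\int dy\,P_z\Big[h(y,\nabla S_z)-F_z\cdot y+\frac{\hbar^2}{8}\,\nabla\log P_z\cdot\Lambda\nabla\log P_z\Big].
\eeq
Here $\Lambda={\rm diag}(1/m_1,1/m_2,0,\dots,0)$, where the zeros express the classical nature of $C$. It will be useful to allow any constant matrix $\Lambda\geq0$. This covers linear changes of coordinates, and also the fully quantum theory, for which $\Lambda=\partial_p^2h$. The equations of motion are
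\begin{align}
\partial_tP_z+\nabla\cdot\big[P_z\,\partial_ph(y,\nabla S_z)\big]&=0, \label{cont}\\
\partial_tS_z+h(y,\nabla S_z)-F_z\cdot y+{\cal Q}[P_z]&=0, \label{hj}
\end{align}
with ${\cal Q}[P]:=-\half\hbar^2P^{-1/2}\,\nabla\cdot\Lambda\nabla P^{1/2}$. Unlike the examples in~\cite{hr}, they are in general nonlinear in $\psi$.

\subsection{Exact solution for spin-dependent forces}
\label{sec:shift}

The forces can be removed by a displacement in phase space. This device goes back to Husimi~\cite{husimi}, is known to survive translation-invariant nonlinearities~\cite{dobson}, and underlies geometric phase gates for trapped ions~\cite{sm,gzc}.

Let $(P^0,S^0)$ solve equations~(\ref{cont}) and~(\ref{hj}) with $F_z=0$ for $0\leq t\leq\tau$, and let $\psi^0$ be its wave function. Define the classical response $(Y_z,\Pi_z)$ by
\beq \label{resp}
\dot Y_z=\partial_ph_2(Y_z,\Pi_z),\qquad \dot\Pi_z=-\partial_yh_2(Y_z,\Pi_z)+F_z,
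\eeq
with $Y_z(0)=\Pi_z(0)=0$. For initial spin amplitudes $c_z$, put $y'=y-Y_z$ and
\beq \label{ansatz}
P_z=|c_z|^2P^0(y',t),\qquad S_z=S^0(y',t)+\Pi_z\cdot y'+{\cal A}_z(t)+\hbar\arg c_z,
\eeq
where ${\cal A}_z(0)=0$. Writing $p'=\nabla S^0(y',t)$, we have $\partial_ph(y,\nabla S_z)=\partial_ph(y',p')+\dot Y_z$, so that equation~(\ref{cont}) is satisfied. Further, ${\cal Q}[P_z](y)={\cal Q}[P^0](y')$, and
\begin{align*}
\partial_tS_z&=\partial_tS^0-\dot Y_z\cdot p'+\dot\Pi_z\cdot y'-\Pi_z\cdot\dot Y_z+\dot{\cal A}_z,\\
h(y,\nabla S_z)&=h(y',p')+\dot Y_z\cdot p'+(F_z-\dot\Pi_z)\cdot y'+h(Y_z,\Pi_z).
\end{align*}
Hence equation~(\ref{hj}) is satisfied precisely when
\begin{align}
\dot{\cal A}_z&=\Pi_z\cdot\dot Y_z-h(Y_z,\Pi_z)+F_z\cdot Y_z \nn\\
&=\half\frac{d}{dt}(\Pi_z\cdot Y_z)+\half F_z\cdot Y_z-h_1(Y_z,\Pi_z). \label{action}
\end{align}
The second line uses Euler's relation $2h_2=p\cdot\partial_ph_2+y\cdot\partial_yh_2$.

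By linearity, $Y_z=z_1Y^{(1)}+z_2Y^{(2)}$ and $\Pi_z=z_1\Pi^{(1)}+z_2\Pi^{(2)}$. Call the forces {\it closed} if both responses $(Y^{(a)},\Pi^{(a)})$ vanish at time $\tau$. Equation~(\ref{resp}) gives
\[
\frac{d}{dt}\big[\Pi^{(1)}\cdot Y^{(2)}-\Pi^{(2)}\cdot Y^{(1)}\big]=f_1Y^{(2)}_1-f_2Y^{(1)}_2,
\]
where $Y^{(b)}_a$ is the $q_a$ component of $Y^{(b)}$. For closed forces the two terms on the right therefore have equal integrals. It follows from equations~(\ref{ansatz}) and~(\ref{action}) that, up to a global phase,
\beq \label{gate}
\psi_z(y,\tau)=c_z\,e^{i(\theta z_1z_2+\alpha_1z_1+\alpha_2z_2)}\,\psi^0(y,\tau),\qquad
\theta=\frac1\hbar\int_0^\tau dt\,f_1Y^{(2)}_1,
\eeq
with local phases $\alpha_a=-\hbar^{-1}\int_0^\tau dt\,h_1(Y^{(a)},\Pi^{(a)})$.

Thus, {\it closed forces apply a unitary gate to the spins that depends neither on $\Lambda$ nor on the ensemble $(P^0,S^0)$}. In particular, the gate is the same for a classical mediator as for a quantum one. The spins end up independent of all other variables, so it makes no difference whether one conditions on the classical configuration. For the product state $c_z=\half$, the final spin state is pure, with concurrence $|\sin2\theta|$.

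\subsection{Counterexample: any mediator that transmits a force}
\label{sec:any}

Write equation~(\ref{resp}) for $\zeta^{(a)}=(Y^{(a)},\Pi^{(a)})$ as $\dot\zeta^{(a)}={\sf J}\zeta^{(a)}+f_ae_{p_a}$, where $e_{q_a}$ and $e_{p_a}$ denote unit vectors in phase space. Define the polynomials
\[
\Delta(\lambda)=\det(\lambda-{\sf J}),\qquad {\cal R}(\lambda)=e_{q_1}\cdot{\rm adj}(\lambda-{\sf J})\,e_{p_2}.
\]
The ratio ${\cal R}/\Delta$ is the classical transfer function from a force on $Q'$ to the position of $Q$. We say that $C$ transmits a force if ${\cal R}\not\equiv0$.

Following a standard method of control theory~\cite{flat}, take $f_a=\Delta(\partial_t)g_a$, with $g_a$ smooth and compactly supported in $(0,\tau)$. Then $\zeta^{(a)}={\rm adj}(\partial_t-{\sf J})e_{p_a}g_a$, so the forces are closed. Integration by parts in equation~(\ref{gate}) gives
\beq \label{theta}
\hbar\theta=\int dt\,g_1\tilde g,\qquad \tilde g:=\Delta(-\partial_t){\cal R}(\partial_t)g_2 .
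\eeq
A nonzero constant-coefficient differential operator cannot annihilate a nonzero function of compact support. Hence $\tilde g\neq0$ whenever ${\cal R}\not\equiv0$ and $g_2\neq0$, and choosing $g_1$ proportional to $\tilde g$ gives any desired $\theta$. Conversely, if ${\cal R}\equiv0$ then $Y_1^{(2)}\equiv0$, and $\theta=0$ for all closed forces.

It remains to supply $(P^0,S^0)$. Every Gaussian ensemble has a unique Gaussian evolution for some positive time (Appendix~B). This includes ensembles in which $Q$, $Q'$ and $C$ are initially independent, and $\tau$ may be chosen within this time. We conclude that {\it closed local forces can maximally entangle two initially independent spins via a linear classical mediator if and only if the mediator transmits a force}.

For example, an ordinary classical oscillator of mass $M$, with position couplings $(\lambda_1q_1+\lambda_2q_2)x$, has ${\cal R}=\lambda_1\lambda_2/(m_1m_2M)$. The momentum couplings used in~\cite{hr} are therefore not needed.

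One might expect long protocols to be obstructed by caustics, since an isolated classical oscillator ensemble focuses every half period. However, we prove in Appendix~B that {\it if $h_2$ is positive definite and $\Lambda\neq0$, then almost every Gaussian ensemble remains regular for all time}. For such ensembles, which come arbitrarily close to independent ones, $\tau$ is unrestricted.

\section{Gravitational counterexamples}
\label{sec:grav}

\subsection{Weak-field ensembles and the choice of lapse}
\label{sec:lapse}

Consider smooth rigid spheres with centres $\bm q_a$, masses $m_a$, and total density $\rho(\bm r)=\sum_a\rho_a(\bm r-\bm q_a)$. Each is subject to a local potential $V_a$, which may depend on time and on its spin. Write the spatial metric as $(1-2\Phi/c^2)\delta_{ij}$, the shift as $\nabla\chi$, and the lapse as $N=1+\eta/c^2$. As shown in Appendix~A, the linearised Einstein action reduces for $c\to\infty$ to
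\beq \label{lag}
L=\sum_a\big(\half m_a|\dot{\bm q}_a|^2-V_a\big)-U[\sigma]-\int d^3r\,\chi(\dot\sigma-\dot\rho)+\int d^3r\,\eta(\sigma-\rho).
\eeq
Here $\sigma=\nabla^2\Phi/(4\pi G)$ is the scalar curvature of the three-metric, in units of mass density, and
\[
U[\sigma]=-\int d^3r\,\frac{|\nabla\Phi|^2}{8\pi G}=-\half(\sigma,\sigma),\qquad
(\mu,\mu'):=G\int d^3r\,d^3r'\,\frac{\mu(\bm r)\mu'(\bm r')}{|\bm r-\bm r'|}.
\]
Note that $L$ is local in the fields $\Phi$, $\chi$ and $\eta$, and has no term coupling one body directly to another.

In the model of~\cite{hr} the classical configuration is the three-metric, and hence $\sigma$. Its conjugate momentum is $-\chi$. Taking the Legendre transform, and adding the Fisher term for the bodies only, gives
\begin{align}
H=\Big\langle&\sum_a\Big[\frac{1}{2m_a}\Big|\nabla_aS+\int d^3r\,\frac{\delta S}{\delta\sigma}\nabla_a\rho\Big|^2+\frac{\hbar^2}{8m_a}|\nabla_a\log P|^2+V_a\Big] \nn\\
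&+U[\sigma]-X_\eta\Big\rangle. \label{hmetric}
\end{align}
Here $X_\eta:=\int d^3r\,\eta(\sigma-\rho)$, angle brackets denote the average with respect to $P$, and $\nabla_a=\partial/\partial\bm q_a$ at fixed $\sigma$.

The equations in~\cite{hr} may be imposed either for all lapse functions or for a specific one. In the present limit the first option is not available. Since $\partial_tS$ contains the term $X_\eta$, it would require $X_\eta=0$ on the support of $P$, for every $\eta$. However, integration by parts in $\bm q_a$ gives
\[
\big\langle(X_\eta-\langle X_\eta\rangle)\nabla_a\log P\big\rangle=-\langle\nabla_aX_\eta\rangle=\int d^3r\,\langle\rho_a\rangle\nabla\eta,
\]
and the Schwarz inequality then yields the Cram\'er--Rao type bound
\beq \label{cr}
{\rm Var}(X_\eta)\,\big\langle|\nabla_a\log P|^2\big\rangle\geq\Big|\int d^3r\,\langle\rho_a\rangle\nabla\eta\Big|^2 .
\eeq
The right side is positive for some compactly supported $\eta$, because $\langle\rho_a\rangle$ is not constant. Hence {\it no ensemble with finite Fisher energy solves the metric model for all lapses}. A metric that recorded the positions exactly would localise the bodies at an infinite cost in energy.

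We therefore take $N=1$, i.e., $\eta=0$. In terms of the residual $\mu:=\sigma-\rho$, the vector in the first term of equation~(\ref{hmetric}) is just $\partial S/\partial\bm q_a$ at fixed $\mu$. Thus $H$ does not contain $\delta S/\delta\mu$, and the distribution of $\mu$ is conserved. Choosing $\langle\mu\rangle=0$ enforces the Hamiltonian constraint on average at all times, which is the condition $\delta H/\delta\eta=0$. The residual gravitates like static dust, of either sign, as is familiar in theories with a spatially constant lapse~\cite{muko}.

\subsection{Counterexample: a classical three-metric}
\label{sec:metric}

Let two trapped spheres, a distance $d$ apart, make small displacements $q_1,q_2$ along the line joining them. Let $\bar\rho$ be the equilibrium density, and $b_a=\partial\rho/\partial q_a$ at equilibrium. Decompose the residual as
\[
\mu=u_1b_1+u_2b_2+\mu_\perp,\qquad (b_a,\mu_\perp)=0 .
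\]
To first order, $\sigma-\bar\rho=\sum_ax_ab_a+\mu_\perp$ with $x_a=q_a+u_a$. Thus $x_a$ is a coordinate of the classical metric. It is the position of body $a$ as registered by the curvature.

We now expand the potential energy to second order in $q$ and $\mu$, using $U[\rho+\mu]=U[\rho]-(\rho,\mu)-\half(\mu,\mu)$. The field $\mu_\perp$ decouples, and may be assigned any independent ensemble of zero mean. What remains has the form~(\ref{ham}), with $y=(q,u)$ and
\beq \label{hgrav}
h=\sum_a\frac{p_a^2}{2m_a}+\half q\cdot Kq-q\cdot\kappa u-\half u\cdot\kappa u-\sum_a(\bar\rho,b_a)u_a,
\eeq
where $\kappa_{ab}=(b_a,b_b)$. The diagonal of $K$ is set by the traps, and Newton's theorem for spheres gives
\beq
K_{12}=-\kappa_{12}=\gamma:=2Gm_1m_2/d^3 .
\eeq
The Fisher term involves derivatives at fixed $x$, and so is
\beq \label{fisher}
\sum_a\frac{\hbar^2}{8m_a}\Big\langle\big[(\partial_{q_a}-\partial_{u_a})\log P\big]^2\Big\rangle .
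\eeq
The apparent direct coupling $\gamma q_1q_2$ is due to the use of $u$. In terms of $(q,x)$, the quadratic potential is $\half\sum_a(K_{aa}+\kappa_{aa})q_a^2-\half x\cdot\kappa x$, and each body interacts only with the metric, through its kinetic term.

We start with the two bodies and the metric all independent. Specifically, let $S^0=0$, and let $q_a$ and $x_a$ be independent centred Gaussian variables with variances $w^2$ and $s^2-w^2$ respectively. Then $u_a$ has variance $s^2$. It is proved in Appendix~B that this ensemble remains regular for all time if
\beq \label{cond}
\frac{E_0}{s^2}+\frac{\|\kappa\|}{2}<\frac{K_{\min}}{8},\qquad
E_0:=\sum_a\Big[\frac{\hbar^2}{8m_aw^2}+\big(\half K_{aa}+\kappa_{aa}\big)w^2\Big],
\eeq
where $K_{\min}>0$ is the least eigenvalue of $K$ and $\|\cdot\|$ is the Frobenius norm. This is a mild condition. For identical bodies in traps much stiffer than gravity, with $w$ the ground-state width, any $s\geq5w$ will do.

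Next, define $L_a=m_a\partial_t^2+K_{aa}$, and apply the forces
\beq
f_a=(L_1L_2-\gamma^2)g_a,\qquad \int dt\,g_a=0,
\eeq
with $g_a$ smooth and compactly supported in $(0,\tau)$. Since $h$ does not contain the momentum $k$ conjugate to $u$, the response has $u\equiv0$. The remaining response equations are $L_1q_1+\gamma q_2=z_1f_1$, $L_2q_2+\gamma q_1=z_2f_2$ and $\dot k=\kappa q$. With $\xi_1:=L_2g_1$ and $\xi_2:=L_1g_2$, their solution is
\beq
q_1=z_1\xi_1-\gamma z_2g_2,\qquad q_2=z_2\xi_2-\gamma z_1g_1,\qquad k=\kappa\int_0^tdt'\,q .
\eeq
Both $q$ and $\dot q$ vanish at time $\tau$, and so does $k$, because $g_a$ and $\ddot g_a$ have zero integral. The forces are therefore closed. Equation~(\ref{gate}) applies with $\alpha_a=0$, and the spins undergo the gate $e^{i\theta z_1z_2}$ with
\beq \label{phase}
\theta=-\frac{2Gm_1m_2}{\hbar d^3}\int_0^\tau dt\,\big(\xi_1\xi_2-\gamma^2g_1g_2\big).
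\eeq
Any value of $\theta$ can be obtained, for any $\tau$, by taking $g_1$ proportional to $f_2$, which also has zero integral.

Two quantum bodies with the direct Newtonian coupling $\gamma q_1q_2$ have the same responses $q_a$, and hence by section~\ref{sec:shift} undergo the same gate. Thus {\it a classical three-metric generates exactly the quantum entangling phase, with unit visibility and without postselection}. For $c_z=\half$ and $|\theta|=\pi/4$ the spins are maximally entangled, and can violate the CHSH inequality maximally. The result does not depend on the spread $s$ of the constraint.

The first term in equation~(\ref{phase}) is the familiar phase for branches displaced by $\pm\xi_a$. The second is a negligible correction due to the mutual deflection of the bodies. As an illustration, take diamond spheres of mass $10^{-9}$~kg and radius $41~\mu$m, with $d=100~\mu$m, $\tau=1$~s and $\xi_1=\xi_2$. Then $|\theta|=\pi/4$ requires a root mean square displacement of about $0.8$~nm, while $G\rho\tau^2\approx2\times10^{-7}$. Maximal entanglement is thus reached with small displacements and weak fields.

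\subsection{Counterexample: a classical mean curvature}
\label{sec:york}

In general relativity the scale factor of the three-metric is conjugate to the mean extrinsic curvature, and either may serve as a configuration variable~\cite{kuchar,york}. Here the mean curvature is $-\nabla^2\chi$. The alternative choice therefore amounts to replacing $-\chi\dot\sigma$ by $\sigma\dot\chi$ in equation~(\ref{lag}), so that $\chi$ is the configuration and $\sigma$ its momentum. This leaves the classical theory unchanged. It changes the hybrid theory, because the Fisher term is now evaluated at fixed $\chi$.

We allow any number of bodies, arbitrary displacements, and arbitrary spin-dependent potentials $\hat V_a$. The momentum of body $a$ is $m_a\dot{\bm q}_a+\nabla_a\int d^3r\,\rho\chi$. Defining
\[
\hat H_0=\sum_a\Big(\frac{\hat{\bm p}_a^2}{2m_a}+\hat V_a\Big),\qquad
\hat W_\chi=\prod_a\exp\Big[\frac i\hbar\int d^3r\,\rho_a(\bm r-\hat{\bm q}_a)\chi(\bm r)\Big],
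\]
the ensemble Hamiltonian is then
\beq \label{hyork}
H=\int D\chi\,\langle\psi_\chi|\hat W_\chi\hat H_0\hat W_\chi^\dagger|\psi_\chi\rangle
+\Big\langle U\Big[\frac{\delta S}{\delta\chi}\Big]-\int d^3r\,\eta\Big(\frac{\delta S}{\delta\chi}-\rho\Big)\Big\rangle,
\eeq
where $\psi_\chi$ is the hybrid wave function at fixed $\chi$. The field is again classical, as it has no Fisher term.

The first term of equation~(\ref{hyork}) generates Schr\"odinger evolution under $\hat W_\chi\hat H_0\hat W_\chi^\dagger$ for each $\chi$. With $\sigma=\delta S/\delta\chi$, the second term contributes
\beq \label{contrib}
-U[\sigma]+\int d^3r\,\eta(\sigma-\rho)\qquad{\rm and}\qquad
-\int d^3r\,\frac{\delta}{\delta\chi}\Big[P\Big(\frac{\delta U}{\delta\sigma}-\eta\Big)\Big]
\eeq
to $\partial_tS$ and $\partial_tP$ respectively. These are independent of $\eta$ if and only if $\delta S/\delta\chi=\rho$ and $\delta P/\delta\chi=0$, that is, if and only if
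\beq \label{dress}
|\psi_\chi\rangle=\hat W_\chi|\varphi\rangle
\eeq
for some $|\varphi\rangle$ not depending on $\chi$. In that case $P$ and $\sigma=\rho$ are both independent of $\chi$. The second expression in~(\ref{contrib}) therefore vanishes, and the first equals $-U[\rho]$, which commutes with $\hat W_\chi$. Hence the form~(\ref{dress}) is preserved, and the hybrid equations reduce to
\beq \label{schr}
i\hbar\frac{d}{dt}|\varphi\rangle=\big(\hat H_0+U[\hat\rho]\big)|\varphi\rangle .
\eeq
For nonoverlapping spheres, $U[\hat\rho]=-\sum_{a<b}Gm_am_b/|\hat{\bm q}_a-\hat{\bm q}_b|$ up to a constant.

Thus, {\it the hybrid solutions valid for every lapse are in one-to-one correspondence with the solutions of the Schr\"odinger equation with Newtonian interactions}. The Hamiltonian constraint holds exactly. As with any gauge direction, the constant volume of the $\chi$ integration is divided out when normalising $P$.

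The operator $\hat W_\chi$ is a gravitational dressing of the kind that also appears in the quantised theory (see, e.g.,~\cite{chen}). It is a product of local unitaries, so every $|\psi_\chi\rangle$ has the same entanglement as $|\varphi\rangle$. It also commutes with all position and spin observables, so their joint statistics are exactly those of $|\varphi\rangle$. The model therefore reproduces the original proposals~\cite{bose,marl}, including large superpositions and the full inverse-square law. It likewise passes tests based on simulability by local operations and classical communication~\cite{lami}, or on minimal noise~\cite{fabiano,braccini}. No experiment on matter that confirms equation~(\ref{schr}) can exclude it.

\section{A test of the metric model?}
\label{sec:test}

The metric model, by contrast, is testable in principle, because equation~(\ref{cr}) forces $s>0$. Consider a single trapped body, with $K=m\omega^2$ and $w_0^2:=\hbar/(2m\omega)$. A Fourier transform gives $\kappa=(4\pi G/3)\int d^3r\,\rho^2$, which is $Gm^2/R^3$ for a uniform sphere of radius $R$. By equation~(\ref{hgrav}), the residual exerts a static random force $\kappa u$, with spread $\Delta F=\kappa s$.

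Let $u$ be a centred Gaussian variable of variance $s^2$, and let $q$, given $u$, be Gaussian with mean $b(t)u$ and width $w(t)$. The continuity equation gives the velocity $v=(\dot w/w)(q-bu)+\dot bu$. Up to a function of time,
\[
{\cal Q}=-\frac{\hbar^2}{8m}\Big[\frac{(1+b)(q-bu)}{w^2}-\frac u{s^2}\Big]^2 .
\]
The $q$-derivative of equation~(\ref{hj}) is $m(\partial_t+v\partial_q)v=-m\omega^2q+\kappa u-\partial_q{\cal Q}$. Equating the coefficients of $q-bu$ and of $u$ yields
\beq
\frac{\ddot w}{\omega^2}=-w+\frac{w_0^4(1+b)^2}{w^3},\qquad
\frac{\ddot b}{\omega^2}=-b+\frac{\kappa}{m\omega^2}-\frac{w_0^4(1+b)}{w^2s^2}.
\eeq
For $s>w_0$ there is an equilibrium at $b=\kappa/(m\omega^2)-w_0^2/s^2$ and $w^2=w_0^2(1+b)$. Setting $\epsilon=w_0^2/[s^2(1+b)]$, small deviations obey
\[
\frac{d^2}{dt^2}\begin{pmatrix}\delta w\\ s\,\delta b\end{pmatrix}
=-\omega^2\begin{pmatrix}4&-2\sqrt\epsilon\\ -2\sqrt\epsilon&1+\epsilon\end{pmatrix}
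\begin{pmatrix}\delta w\\ s\,\delta b\end{pmatrix},
\]
with frequencies $\nu_\pm=\half\omega(\sqrt{9+\epsilon}\pm\sqrt{1+\epsilon})$. The wave packet therefore breathes at $\nu_+=2\omega+\omega\epsilon/3+O(\epsilon^2)$, whereas in quantum mechanics it breathes at exactly $2\omega$ under any static force. To leading order in $w_0^2/s^2$ and $\kappa/(m\omega^2)$, the unknown spread $s$ cancels from the product
\beq \label{trade}
(\nu_+-2\omega)\,(\Delta F)^2=\frac{\hbar\kappa^2}{6m}.
\eeq
Hence the frequency shift and the force noise cannot both be made small for these ensembles. This relation plays a role similar to the decoherence--diffusion trade-off for stochastic models~\cite{oppenheim}. A different shift of the breathing frequency occurs in mean-field gravity~\cite{yang}.

\section{Discussion}
\label{sec:disc}

The counterexamples of~\cite{hr} showed that the proposals in~\cite{bose,marl} rely on a model-dependent premise. They left open the possibility that a classical gravitational field would fail quantitatively, by producing the wrong phase or too little coherence. The results above remove this possibility for linearised gravity in the Newtonian regime. Observing the predicted entanglement would exclude Koopman and mean-field models, and the stochastic models covered by~\cite{braccini}, but not configuration-ensemble gravity. Three points qualify this conclusion.

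First, we have not shown that solutions of the full nonlinear hybrid theory converge to those found here. Some discarded cubic terms become quadratic in the fluctuations when one factor is replaced by its background value. In a finite-mode description such terms only change the quadratic Hamiltonian, so the argument of section~\ref{sec:shift} is unaffected, but the closure conditions and the equations of section~\ref{sec:test} would receive corrections. We have also described matter by rigid bodies, in place of the scalar fields used in~\cite{hr}, and we make no claim about retardation or gravitational radiation.

Second, there is no conflict with the no-go theorems, whose assumptions configuration ensembles do not satisfy~\cite{comment,galley}. The mechanism is visible in equation~(\ref{ansatz}). Classical observables depend on $S_z$ only through its gradient, but the formalism retains the actions ${\cal A}_z$, and these become relative phases of the spins. Readers who adopt a stricter notion of classicality may take our results as showing that Newtonian experiments cannot themselves justify that notion. Generic configuration-ensemble models also permit nonlocal signalling~\cite{savage}, and we have not excluded this for the metric model. The matter dynamics of section~\ref{sec:york} is linear, and permits no signalling beyond that of the Newtonian force itself.

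Third, our two gravitational models have the same classical action, yet different predictions. The choice of configuration is therefore a physical hypothesis in this formalism. Equation~(\ref{cr}) favours the mean curvature, and it would be of interest to know whether that model can be extended consistently, for all lapses, beyond the weak-field limit.

\section*{Appendix A: The weak-field action}

For an asymptotically flat three-metric $h_{ij}$, with scalar curvature ${}^{(3)}\!R$, lapse $N$ and shift $\beta^i$, the gravitational Lagrangian is
\[
L_g=\frac{c^2}{16\pi G}\int d^3r\,N\sqrt{\det h_{ij}}\,\big({\cal K}_{ij}{\cal K}^{ij}-{\cal K}^2+c^2\,{}^{(3)}\!R\big)-E_{\rm ADM},
\]
where ${\cal K}_{ij}=N^{-1}(\half\dot h_{ij}-D_{(i}\beta_{j)})$. The surface term $E_{\rm ADM}$ generates evolution in the time at infinity~\cite{rt}, so we do not impose the stationarity conditions $\partial_tP=\partial_tS=0$ used in~\cite{hr}.

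Spatial coordinate invariance allows us to write, to first order,
\[
h_{ij}=e^{-2\Phi/c^2}\delta_{ij}+h^{TT}_{ij},\qquad \bm\beta=\nabla\chi+\bm\beta^T,\qquad N=1+\eta/c^2,
\]
with $h^{TT}_{ij}$ transverse and traceless, and $\nabla\cdot\bm\beta^T=0$. The scalar, vector and tensor parts decouple at quadratic order.

The scalar part of ${\cal K}_{ij}$ is $-\dot\Phi\delta_{ij}/c^2-\partial_i\partial_j\chi$. It contributes $-4\dot\Phi\nabla^2\chi/c^2-6\dot\Phi^2/c^4$ to ${\cal K}_{ij}{\cal K}^{ij}-{\cal K}^2$, up to a divergence. The first-order curvature is $4\nabla^2\Phi/c^2$. Its integral cancels $E_{\rm ADM}$, leaving its product with $\eta/c^2$. The second-order part of $\sqrt{\det h_{ij}}\,{}^{(3)}\!R$ is $2|\nabla\Phi|^2/c^4-\frac14|\nabla h^{TT}|^2$, up to a divergence. Hence
\begin{align*}
L_g=\int d^3r\,\Big[&\frac{\eta\nabla^2\Phi-\dot\Phi\nabla^2\chi}{4\pi G}+\frac{|\nabla\Phi|^2}{8\pi G}-\frac{3\dot\Phi^2}{8\pi Gc^2}+\frac{c^2|\nabla\bm\beta^T|^2}{32\pi G}\\
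&+\frac{c^2}{64\pi G}\big(|\dot h^{TT}|^2-c^2|\nabla h^{TT}|^2\big)\Big].
\end{align*}
The linear coupling to slow matter with velocity field $\bm v$ is
\[
L_{\rm int}=\int d^3r\,\rho\big[-\eta+\bm v\cdot\bm\beta+\half(h_{ij}-\delta_{ij})v^iv^j\big].
\]

Now let $c\to\infty$. The term in $\dot\Phi^2$, the coupling of $\Phi$ to $v^2$, and the interaction obtained by eliminating $\bm\beta^T$ are all $O(c^{-2})$. The canonically normalised tensor modes couple to matter at $O(c^{-1})$, and so form an independent free system. Finally, mass conservation gives $\int d^3r\,\rho\bm v\cdot\nabla\chi=\int d^3r\,\chi\dot\rho$. Adding the kinetic and trap energies of the bodies yields equation~(\ref{lag}).

As a check, varying $\eta$ and $\sigma$ gives $\nabla^2\Phi=4\pi G\rho$ and $\dot\chi+\eta=\Phi$. Varying $\bm q_a$ then gives Newton's law of motion in the potential $\Phi$.

\section*{Appendix B: Regularity of Gaussian ensembles}

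Gaussian hybrid ensembles were introduced in~\cite{hr2005} and studied further in~\cite{chua}. Write $h_2=\half p\cdot{\sf T}p+p\cdot{\sf N}y+\half y\cdot{\sf K}y$. Let $P^0$ be Gaussian with covariance matrix $\Gamma>0$, and let $S^0$ be quadratic with Hessian $A$. Equations~(\ref{cont}) and~(\ref{hj}) with $F_z=0$ hold if the mean position and momentum follow the classical motion, the constant term of $S^0$ is suitably chosen, and
\begin{align}
\dot\Gamma&=({\sf T}A+{\sf N})\Gamma+\Gamma({\sf T}A+{\sf N})^T, \label{gdot}\\
\dot A&=-A{\sf T}A-A{\sf N}-{\sf N}^TA-{\sf K}+\tfrac14\hbar^2\,\Gamma^{-1}\Lambda\Gamma^{-1}. \label{adot}
\end{align}
These equations have unique local solutions, which continue for as long as $\Gamma$, $\Gamma^{-1}$ and $A$ stay bounded. They have the Hamiltonian form $\dot\Gamma=2\,\partial E/\partial A$, $\dot A=-2\,\partial E/\partial\Gamma$, with
\[
E=\half\tr\big[\Gamma(A{\sf T}A+A{\sf N}+{\sf N}^TA+{\sf K})\big]+\tfrac18\hbar^2\tr(\Lambda\Gamma^{-1}).
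\]
They therefore conserve both $E$ and the volume $d\Gamma\,dA$.

\paragraph{The gravitational ensemble.}
For the ensemble in section~\ref{sec:metric}, the means of $q$, $u$ and $p_a$ remain zero, and $u$ retains the covariance $s^2I$. Given $u$, let $q$ have mean $Bu$ and covariance $\Sigma$. Omitting the constant terms that involve only $u$, conservation of energy reads
\beq \label{energy}
E_{\rm kin}+E_F+\half\tr(K\Sigma)+\half s^2\tr(B^TKB)-s^2\tr(B^T\kappa)=E_0,
\eeq
where $E_{\rm kin}=\half\tr(\Gamma A{\sf T}A)$ and $E_F$ is the Fisher energy~(\ref{fisher}). The first three terms are nonnegative, so
\[
\half K_{\min}\|B\|^2-\|\kappa\|\,\|B\|\leq E_0/s^2 .
\]
By condition~(\ref{cond}), $\|B\|$ can never equal $\half$. Initially $B=-(w^2/s^2)I$, and $w^2/s^2<1/8$ since $E_0\geq K_{\min}w^2$. Hence $\|B\|<\half$ throughout, and every term in equation~(\ref{energy}) is bounded. In particular, $\Sigma$ is bounded.

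Next, $(\partial_q-\partial_u)\log P^0=-(I+B)^T\Sigma^{-1}(q-Bu)+u/s^2$, where the two terms are uncorrelated. The singular values of $I+B$ exceed $\half$, so that
\[
E_F\geq\frac{\hbar^2\tr\Sigma^{-1}}{32\max(m_1,m_2)} .
\]
Thus $\Sigma^{-1}$ is bounded, and hence so are $\Gamma$ and $\Gamma^{-1}$. The bound on $E_{\rm kin}$ now bounds the nonnegative matrix $A{\sf T}A$. Since ${\sf N}=0$, equation~(\ref{adot}) shows that $A$ grows at most linearly in time. The solution therefore exists for all time.

\paragraph{Stable linear mediators.}
Suppose now that $h_2$ is positive definite and $\Lambda\neq0$. We use a volume argument of the type known from the improbability of collisions in celestial mechanics~\cite{saari}. Fix $E_*$, restrict attention to $E\leq E_*$, and let $c_1,c_2,\dots$ denote constants depending only on $E_*$ and the Hamiltonian. Positivity of $h_2$ gives
\beq \label{bounds}
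\tr\Gamma+\tr(A\Gamma A)+\tr(\Lambda\Gamma^{-1})\leq c_1 .
\eeq
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\Gamma$, and put $r=\sqrt{\lambda_1}$. For any fixed unit vector $e$, equations~(\ref{gdot}) and~(\ref{bounds}) and the Schwarz inequality give $|d\sqrt{e\cdot\Gamma e}/dt|\leq c_2$. Hence $r$ is Lipschitz in time with constant $c_2$. By equation~(\ref{bounds}), a solution can then break down only if $r\to0$.

Consider the set $Z_\varepsilon=\{E\leq E_*,\ r\leq\varepsilon\}$. In an eigenbasis of $\Gamma$ we have $\tr(A\Gamma A)=\sum_{i,j}\lambda_iA_{ij}^2$, so the allowed matrices $A$ have volume at most
\[
c_3\prod_i\lambda_i^{-1/2}\prod_{i<j}(\lambda_i+\lambda_j)^{-1/2}.
\]
Also, $d\Gamma$ is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|\,d\lambda\,dO$, where $dO$ is the Haar measure on eigenbases. Since the eigenvalues are bounded, the product of these two expressions is at most $c_4\prod_i\lambda_i^{-1/2}d\lambda\,dO$.

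The integral over $\lambda_1\leq\varepsilon^2$ contributes a factor $2\varepsilon$. Moreover, equation~(\ref{bounds}) requires the corresponding eigenvector to satisfy $e\cdot\Lambda e\leq c_1\varepsilon^2$. As $\Lambda\geq0$ is nonzero, this confines $e$ to a band of Haar measure $O(\varepsilon)$. Hence ${\rm vol}(Z_\varepsilon)\leq c_5\varepsilon^2$.

Finally, let $\Omega$ be the set of initial data with $E\leq E_*$ and $r\geq\delta$ whose solutions break down before time $\tau$. For $\varepsilon<\delta$, each such solution spends a time of at least $\varepsilon/c_2$ in $Z_\varepsilon$. Conservation of volume and Fubini's theorem give
\[
{\rm vol}(\Omega)\,\varepsilon/c_2\leq\tau\,{\rm vol}(Z_\varepsilon)\leq c_5\tau\varepsilon^2 .
\]
Letting $\varepsilon\to0$ shows that ${\rm vol}(\Omega)=0$. Taking a countable union over $E_*$, $\tau$ and $\delta$ proves that almost every Gaussian ensemble is regular for all time.

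\begin{thebibliography}{99}\small
\bibitem{bose} S. Bose {\it et al.}, Phys. Rev. Lett. {\bf 119}, 240401 (2017).
\bibitem{marl} C. Marletto and V. Vedral, Phys. Rev. Lett. {\bf 119}, 240402 (2017).
\bibitem{hr} M. J. W. Hall and M. Reginatto, J. Phys. A {\bf 51}, 085303 (2018); arXiv:1707.07974.
\bibitem{rh} M. Reginatto and M. J. W. Hall, {\it Entanglement of quantum fields via classical gravity}, arXiv:1809.04989.
\bibitem{hr2005} M. J. W. Hall and M. Reginatto, Phys. Rev. A {\bf 72}, 062109 (2005).
\bibitem{hrbook} M. J. W. Hall and M. Reginatto, {\it Ensembles on Configuration Space: Classical, Quantum, and Beyond} (Springer, 2016).
\bibitem{mm} E. Marconato and C. Marletto, arXiv:2102.10615.
\bibitem{comment} M. J. W. Hall and M. Reginatto, arXiv:2111.05033.
\bibitem{vanhove} S. Ulbricht, A. D. Berm\'udez Manjarres and M. Reginatto, {\it Entanglement of quantum systems via a classical mediator in hybrid van Hove theory}, arXiv:2601.21555.
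\bibitem{trillo} D. Trillo and M. Navascu\'es, Phys. Rev. D {\bf 111}, L121101 (2025).
\bibitem{angeli} O. Angeli and M. Carlesso, Phys. Rev. D {\bf 112}, 024047 (2025).
\bibitem{braccini} L. Braccini, E. Panella, A. Serafini, S. Bose and J. Oppenheim, {\it Millimetre-scale experiments can test the quantum nature of spacetime}, arXiv:2611.38148.
\bibitem{layton} I. Layton and E. Panella, {\it Entanglement on a plate, served by classical gravity}, arXiv:2612.39828.
\bibitem{doner} M. K. D\"oner and A. Gro{\ss}ardt, Found. Phys. {\bf 52}, 101 (2022).
\bibitem{marchese} M. M. Marchese, M. Pl\'avala, M. Kleinmann and S. Nimmrichter, arXiv:2401.07832.
\bibitem{aziz} J. Aziz and R. Howl, Nature {\bf 646}, 813 (2025).
\bibitem{movw} C. Marletto, J. Oppenheim, V. Vedral and E. Wilson, arXiv:2511.07348.
\bibitem{gundhi} A. Gundhi, G. Infantino and A. Bassi, arXiv:2604.19696.
\bibitem{ah} C. Anastopoulos and B. L. Hu, arXiv:1804.11315.
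\bibitem{perche} E. Mart\'in-Mart\'inez and T. R. Perche, Phys. Rev. D {\bf 108}, L101702 (2023).
\bibitem{dibiagio} A. Di Biagio, arXiv:2511.02683.
\bibitem{husimi} K. Husimi, Prog. Theor. Phys. {\bf 9}, 381 (1953).
\bibitem{dobson} J. F. Dobson, Phys. Rev. Lett. {\bf 73}, 2244 (1994).
\bibitem{sm} A. S{\o}rensen and K. M{\o}lmer, Phys. Rev. A {\bf 62}, 022311 (2000).
\bibitem{gzc} J. J. Garc\'ia-Ripoll, P. Zoller and J. I. Cirac, Phys. Rev. Lett. {\bf 91}, 157901 (2003).
\bibitem{flat} M. Fliess, J. L\'evine, P. Martin and P. Rouchon, Int. J. Control {\bf 61}, 1327 (1995).
\bibitem{muko} S. Mukohyama, Phys. Rev. D {\bf 80}, 064005 (2009).
\bibitem{kuchar} K. Kucha\v r, J. Math. Phys. {\bf 11}, 3322 (1970).
\bibitem{york} J. W. York, Phys. Rev. Lett. {\bf 28}, 1082 (1972).
\bibitem{chen} L.-Q. Chen, F. Giacomini and C. Rovelli, Quantum {\bf 7}, 958 (2023).
\bibitem{lami} L. Lami, J. S. Pedernales and M. B. Plenio, Phys. Rev. X {\bf 14}, 021022 (2024).
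\bibitem{fabiano} G. Fabiano, T. Fujita, A. Matsumura and D. Carney, arXiv:2603.26075.
\bibitem{oppenheim} J. Oppenheim, C. Sparaciari, B. \v Soda and Z. Weller-Davies, Nat. Commun. {\bf 14}, 7910 (2023).
\bibitem{yang} H. Yang, H. Miao, D.-S. Lee, B. Helou and Y. Chen, Phys. Rev. Lett. {\bf 110}, 170401 (2013).
\bibitem{galley} T. D. Galley, F. Giacomini and J. H. Selby, Quantum {\bf 6}, 779 (2022).
\bibitem{savage} M. J. W. Hall, M. Reginatto and C. M. Savage, Phys. Rev. A {\bf 86}, 054101 (2012).
\bibitem{rt} T. Regge and C. Teitelboim, Ann. Phys. {\bf 88}, 286 (1974).
\bibitem{chua} A. J. K. Chua, M. J. W. Hall and C. M. Savage, Phys. Rev. A {\bf 85}, 022110 (2012).
\bibitem{saari} D. G. Saari, Trans. Amer. Math. Soc. {\bf 162}, 267 (1971).
\end{thebibliography}

\end{document}
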